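\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\f}{\mathbf f}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathcal C}
\newcommand{\B}{\mathcal B}
\newcommand{\Hh}{\mathscr H}
\newcommand{\bb}{\mathbf b}
\newcommand{\cc}{\mathbf c}
\newcommand{\fl}{\mathfrak f}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\numberwithin{equation}{section}

\begin{document}

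\title{Hall algebras at roots of unity.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ringel and Green realized the positive part of a quantum group in a Hall algebra over $\F_q$, using coefficients of characteristic zero. We prove that their theorem holds, for every Cartan datum and every $q$, over any commutative ring with an invertible square root of $q$. Thus Hall algebras in cross characteristic contain Lusztig's quantum groups at roots of unity. We then construct a quantum Frobenius on the whole Hall algebra of any finitary category, determine its kernel, and recover Lusztig's map from it, including the divisible case.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a finite field with $q$ elements. The functions on the isomorphism classes of representations of a quiver, or of a species, over $k$ form an algebra under convolution, the Hall algebra. The theorem of Ringel \cite{R} and Green \cite{G} says that, if the functions take values in a field of characteristic zero, the simple representations generate the positive part $\f$ of the associated quantum group at $v=\sqrt q$. Ringel's discovery was the origin of the geometric theory of canonical bases \cite{L93}.

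The parameter $\sqrt q$ becomes a root of unity as soon as the values of the functions are reduced modulo a prime $p$ not dividing $q$. One then expects to find Lusztig's divided power quantum groups at roots of unity \cite{L90}, and for $q\equiv 1 \bmod p$ the positive part of the hyperalgebra of a Kac--Moody group. McGerty \cite{McG} used a reduction of this kind to construct the quantum Frobenius in the nondivisible case, as restriction to the fixed points of a non-split torus. However, to our knowledge the Ringel--Green theorem itself has not been available in this setting beyond special types. Lusztig's algebra maps to the Hall algebra modulo $p$, and the problem is injectivity: if the function attached to an element of the integral form is divisible by $p$, is the element itself divisible by $p$? Green's proof compares the nondegenerate form on $\f$ with a positive definite pairing on functions, and neither survives reduction. The pairing has the orders of automorphism groups as its denominators, while the form, suitably normalized, acquires a radical.

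In this paper we show that the answer is always positive. For every Cartan datum and every finite field, Lusztig's integral form is a direct summand of the Hall algebra over $\Z[q^{\pm 1/2}]$, and so the Ringel--Green theorem holds with arbitrary coefficients. The proof replaces the pairing by integer-valued Fourier coefficients, attached to graded modules for the preprojective algebra. On a monomial such a coefficient counts flags of graded submodules. We construct one module, defined over $k$, for each element of Kashiwara's crystal, and the resulting matrix of counts is triangular with powers of $q$ on its diagonal.

The theorem allows congruences between functions to be read as identities in the quantum group, and we apply it to the quantum Frobenius. We first extend McGerty's construction to the whole Hall algebra of any finitary category, for instance that of coherent sheaves on a projective variety over $k$. This algebra has a Frobenius kernel with an explicit basis, and is free over it. We then identify the restriction of our map to $\f$ with Lusztig's map. This includes the divisible case, for which a Hall algebra interpretation was left open in \cite{McG}. We work with functions throughout, and do not obtain the lift to sheaves which is also asked for there.

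Several ingredients have earlier sources. Preprojective algebras of species are due to Dlab and Ringel \cite{DR}, and our graded modules are versions for species of the points of Nakajima's graded quiver varieties \cite{N}, \cite{ST}. Triangularity of flag counts is familiar from \cite{L00}, \cite{Re}, and at $v=1$ the evaluation of $\f$ on preprojective modules underlies \cite{L00}, \cite{GLS}. Our Fourier coefficients are modelled on Kawanaka's generalized Gelfand--Graev characters \cite{Kw}. The fixed point argument is McGerty's, and is a relative of the Brauer homomorphism \cite{TV}.

Section \ref{background} gives the definitions and states the results. Section \ref{graded} constructs the graded modules, and Section \ref{composition} uses them to prove the main theorem. Section \ref{frobenius} treats the quantum Frobenius.

\section{Quantum groups and Hall algebras}
\label{background}

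Let $(I,\cdot)$ be a Cartan datum \cite[1.1.1]{L93}. Set $d_i=(i\cdot i)/2$, $a_{ij}=(i\cdot j)/d_i$ and $v_i=v^{d_i}$. Let $\f$ be Lusztig's $\mathbb N[I]$-graded $\mathbb Q(v)$-algebra with generators $\theta_i$. For $\A=\Z[v,v^{-1}]$, let $\f_\A$ be the $\A$-subalgebra generated by the divided powers $\theta_i^{(r)}$. All coefficient rings are commutative. If $R$ is an $\A$-algebra we put ${}_R\f=R\otimes_\A\f_\A$, and we write $\f_\Z$ for the specialization at $v=1$. We shall use two standard facts.
\begin{enumerate}
\item[(a)] The degree $\nu$ part of $\f_\A$ is a free $\A$-module of rank $\dim\f_\nu$ \cite[\S14.4]{L93}.
\item[(b)] The algebra $\mathbb Q\otimes\f_\Z$ is presented by the generators $\theta_i$ and the Serre relations $(\ad\theta_i)^{1-a_{ij}}\theta_j=0$, $i\ne j$ \cite[\S33.1]{L93}. Thus $\f_\Z$ is the Kostant form of the enveloping algebra $\mathcal U(\mathfrak n)$.
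\end{enumerate}

Our definition of a species is slightly wider than the usual one, so that it is stable under extension of the field $k=\F_q$. Modules are finite dimensional over $k$, and $\len$ denotes length.

\begin{definition}
\label{species}
A \emph{species} of type $(a_{ij})$ over $k$ is a pair $(S,\Omega)$. Here $S=\prod_{i\in I}S_i$, where $S_i$ is a nonzero finite product of finite field extensions of $k$, with identity $e_i$. Next, $\Omega$ is an $S$-bimodule on which $k$ acts centrally, with $e_i\Omega e_i=0$ for all $i$. Letting $\Omega^*=\Hom_k(\Omega,k)$ be the dual bimodule and $B=\Omega\oplus\Omega^*$, we require that
\begin{equation}
\label{length}
\len(e_iB\otimes_SL)=-a_{ij}\len(L)
\end{equation}
for $i\ne j$ and every $S_j$-module $L$. The species is \emph{basic} for $(I,\cdot)$ if $S_i=\F_{q^{d_i}}$ for all $i$.

A \emph{representation} is an $S$-module $V$ together with an element of $E_V=\Hom_S(\Omega\otimes_SV,V)$. Its degree is $|V|=\sum_i\len(e_iV)\,i$.
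\end{definition}

For a basic species, (\ref{length}) says that $\dim_ke_iBe_j=-i\cdot j$. Basic species exist for every Cartan datum, since $d_i$ and $d_j$ divide $i\cdot j$. They include all quivers without loops, and the quivers with automorphism used in \cite{L98}, \cite{McG}. Oriented cycles are allowed.

An essentially small $k$-linear abelian category $\C$ is \emph{finitary} if its groups $\Hom$ and $\Ext^1$ are finite. Its Hall algebra $H_R(\C)$ consists of the finitely supported $R$-valued functions on isomorphism classes of objects, with the product
\[
(g*h)(M)=\sum_{L\subseteq M}g(M/L)\,h(L).
\]
It has a basis of indicator functions $1_M$. If $\C$ is the category of representations of a species, then $H_R(\C)$ is graded by $\mathbb N[I]$, and we write $1_{ri}$ for the indicator function of the representations of degree $ri$.

Suppose that the species is basic. Its Euler form is given by $\langle i,j\rangle=d_i\delta_{ij}-\dim_ke_j\Omega e_i$. Note that $\langle i,j\rangle$ is divisible by both $d_i$ and $d_j$, and that $\langle i,j\rangle+\langle j,i\rangle=i\cdot j$. If $R$ is an $\A$-algebra in which $v^2=q$, let $\Hh_R$ be $H_R(\C)$ with the twisted product $gh=v^{\langle|g|,|h|\rangle}g*h$. For $R=\mathbb R$ and either choice of $v=\pm\sqrt q$, the theorem of Ringel and Green (\cite{R}, \cite{G}; see also \cite[Theorem 1.20]{L98}) provides an algebra homomorphism
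\begin{equation}
\label{psi}
\psi\colon{}_R\f\to\Hh_R,\qquad \psi(\theta_i^{(r)})=v_i^{r(r-1)}1_{ri}.
\end{equation}
We use only its existence. As $\A/(v^2-q)$ embeds in $\mathbb R\times\mathbb R$, the homomorphism (\ref{psi}) is defined over this ring, and hence for every $\A$-algebra $R$ in which $v^2=q$. Our main result, proved in Section \ref{composition}, is the following.

\begin{theorem}
\label{main}
Let $(S,\Omega)$ be a basic species over $\F_q$ for an arbitrary Cartan datum, and let $R$ be any $\A$-algebra in which $v^2=q$. Then $\psi\colon{}_R\f\to\Hh_R$ has a graded $R$-linear left inverse. In particular the subalgebra of $\Hh_R$ generated by the functions $1_{ri}$ is isomorphic to ${}_R\f$.
\end{theorem}

\begin{cor}
\label{consequences}
\begin{enumerate}
\item Let $R=\Z[q^{\pm1/2}]\subset\mathbb R$. An element $x\in{}_{\mathbb R}\f$ lies in ${}_R\f$ if and only if all the values of $\psi(x)$ lie in $R$.
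\item For every $R$ as in the theorem, the linear forms $x\mapsto\psi(x)(M)$ span the graded dual of ${}_R\f$.
\item Let $R$ be a field of characteristic $p$ and specialize $v$ so that $v^2\in\F_p^\times$. Then ${}_R\f$ embeds in the twisted Hall algebra of a species. This applies in particular to the hyperalgebra $\F_p\otimes\f_\Z$.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), extend the left inverse from $R$ to $\mathbb R$. Part (2) is the transpose of the theorem. For (3), use Dirichlet's theorem to choose a prime $q$ congruent to $v^2$ modulo $p$.
\end{proof}

We turn to the quantum Frobenius. Fix $\ell\geq1$, let $k'=\F_{q^\ell}$, and let $\Phi_\ell$ be the $\ell$-th cyclotomic polynomial. For a finitary category $\C$, let $\C'$ be the category of objects of $\C$ equipped with a $k$-algebra homomorphism from $k'$ to their endomorphism ring. It is again finitary, and there is a forgetful functor $\pi\colon\C'\to\C$. Define
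\[
Q\colon H_R(\C)\to H_R(\C'),\qquad (Qh)(P)=h(\pi P).
\]
Call an object of $\C$ \emph{induced} if it is isomorphic to some $\pi P$, and \emph{restricted} if it has no nonzero induced direct summand. Let $K$ be the span of the $1_M$ with $M$ restricted, and $K_+$ the span of those with $M\neq0$.

\begin{theorem}
\label{fullFrob}
Let $\C$ be any finitary category and suppose that $\Phi_\ell(q)=0$ in $R$. Then $Q$ is an algebra homomorphism and $K$ is a subalgebra of $H_R(\C)$. Moreover $H_R(\C)$ is a free left $K$-module with basis $\{1_D: D\text{ induced}\}$, and $\ker Q=K_+*H_R(\C)$.
\end{theorem}

To relate this to Lusztig's map, let $\ell_i=\ell/\gcd(\ell,d_i)$. Let $\f^*$ be the algebra attached to the Cartan datum $i\circ j=\ell_i\ell_j(i\cdot j)$, whose Cartan matrix is $a^*_{ij}=\ell_ja_{ij}/\ell_i$, and denote its generators by $\vartheta_i$. Put $\A_\ell=\A/(\Phi_{2\ell}(v))$. If $\C$ is the category of representations of a basic species, let $\Hh'_R$ be $H_R(\C')$ with its product twisted by the pullback of $v^{\langle\,,\,\rangle}$ under $\pi$. We write $\Delta$ for the twisted coproduct of $\f$ \cite[\S1.2]{L93}.

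\begin{theorem}
\label{LusztigFrob}
For any Cartan datum and any $\ell\ge1$ there is a homomorphism $Fr\colon{}_{\A_\ell}\f\to{}_{\A_\ell}\f^*$ sending $\theta_i^{(r)}$ to $\vartheta_i^{(r/\ell_i)}$ if $\ell_i$ divides $r$, and to zero otherwise. Let $R$ be an $\A_\ell$-algebra in which $v^2=q$.
\begin{enumerate}
\item There is an injective homomorphism $\psi^*\colon{}_R\f^*\to\Hh'_R$ such that $Q\circ\psi=\psi^*\circ Fr$.
\item An element $x\in{}_R\f$ lies in the Frobenius kernel, that is, satisfies $(1\otimes Fr)\Delta(x)=x\otimes1$, if and only if $\psi(x)$ is supported on restricted representations.
\end{enumerate}
\end{theorem}

These two theorems are proved in Section \ref{frobenius}.

We close this section by comparing the statements with earlier ones. In finite type Theorem \ref{main} is due to Ringel, since the $1_{ri}$ then generate the whole Hall algebra, and in affine type it is closely related to the integral bases of \cite{LXZ}. In general \cite{L98} identifies the lattice generated by the $1_{ri}$ with Lusztig's form. Our theorem adds that this lattice is saturated in the lattice of all functions, which is the property needed to change coefficients. The map $Fr$ was constructed in \cite[Chapter 35]{L93} for data without odd cycles which satisfy $\ell_i\ge1-a_{ij}$ whenever $i\neq j$ and $\ell_j\ge2$. It was constructed in \cite{McG} when every $\ell_i$ equals $\ell$. For finite type at arbitrary roots of unity see \cite{Le}. The point of Theorem \ref{LusztigFrob} is the description of $Fr$ and of its kernel by functions, in all cases.

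\section{Graded preprojective modules}
\label{graded}

In this section and the next, $(S,\Omega)$ is a species of type $(a_{ij})$, which need not be basic. Choose a $k$-basis $\{\omega\}$ of $\Omega$, with dual basis $\{\omega^*\}$. Given $z\in\Hom_S(B\otimes_SV,V')$ and $\beta\in B$, we write $z_\beta$ for the $k$-linear map $u\mapsto z(\beta\otimes u)$.

\begin{lemma}
\label{duality}
Let $V$ and $V'$ be $S$-modules.
\begin{enumerate}
\item The formula $z^\vee(u)=\sum_\omega(\omega\otimes z_{\omega^*}u-\omega^*\otimes z_\omega u)$ defines a bijection $z\mapsto z^\vee$ from $\Hom_S(B\otimes_SV,V')$ to $\Hom_S(V,B\otimes_SV')$.
\item The formula $(x,y)=\sum_\omega\tr_k(x_\omega y_{\omega^*})$ defines a perfect pairing between $\Hom_S(\Omega\otimes_SV,V')$ and $\Hom_S(\Omega^*\otimes_SV',V)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both formulas are independent of the basis and compatible with extension of scalars. Over an algebraic closure of $k$, the algebra $S$ is a product of copies of the ground field, and we may take the $\omega$ to be the arrows of a quiver. The assertions are then clear.
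\end{proof}

Identify $I$ with $\{1,\dots,n\}$. For an integer $s$, its \emph{colour} $[s]\in I$ is its residue modulo $n$.

\begin{definition}
A \emph{graded module} is an $S$-module $N=\bigoplus_{s\geq1}N_s$, where $N_s$ is an $S_{[s]}$-module, together with an $S$-linear map $z\colon B\otimes_SN\to N$ such that
\[
z(B\otimes_SN_t)\subseteq\bigoplus_{t-n<s<t}N_s,\qquad\quad z\circ z^\vee=\sum_\omega(z_\omega z_{\omega^*}-z_{\omega^*}z_\omega)=0.
\]
It is \emph{stable} if $z^\vee$ is injective on $N_s$ for every $s>n$. Its \emph{type} is the sequence $(\len N_s)_{s\ge1}$.
\end{definition}

Set $N_s=0$ for $s\le0$, and $N_{(s)}=\bigoplus_{s-n<t<s}e_{[s]}B\otimes_SN_t$. By Lemma \ref{duality}(1), to give $z$ is to give maps $z^\vee\colon N_s\to N_{(s)}$ for all $s$. The preprojective relation $z\circ z^\vee=0$ then says that each of the sequences
\begin{equation}
\label{mesh}
N_s\xrightarrow{\ z^\vee\ }N_{(s)}\xrightarrow{\ z\ }N_{s-n}
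\end{equation}
is a complex.

Let $\mathcal X$ be the set of finitely supported sequences $\cc=(c_1,c_2,\dots)$ of nonnegative integers, and put $|\cc|=\sum_sc_s[s]\in\mathbb N[I]$. We order $\mathcal X$ lexicographically, so that $\cc<\bb$ if $c_s<b_s$ at the first place where they differ. A \emph{flag of type} $\cc$ in an $S$-module $V$ is a chain of $S$-submodules $0=V^0\subseteq V^1\subseteq\cdots$ with union $V$, such that $V^s/V^{s-1}$ is an $S_{[s]}$-module of length $c_s$. A \emph{graded submodule} of $N$ is a homogeneous $S$-submodule preserved by all the $z_\beta$.

\begin{lemma}
\label{flags}
Let $N$ be a stable graded module of type $\bb$. If $N$ has a flag of graded submodules of type $\cc$, then $\cc\le\bb$. There is exactly one such flag of type $\bb$.
\end{lemma}
\begin{proof}
Let $(V^s)$ be such a flag, and put $N_{\le s}=\bigoplus_{t\le s}N_t$. We show by induction that $V^s\subseteq N_{\le s}$. Suppose that $V^{s-1}\subseteq N_{\le s-1}$, and let $u\in V^s\cap N_t$ with $t>s$. If $[t]\ne[s]$ then $u\in V^{s-1}$, so $u=0$. If $[t]=[s]$ then $t\ge s+n$. Each $z_\beta u$ lies in $V^s$ and has no component of colour $[s]$, so it lies in $V^{s-1}$. On the other hand its components have degrees greater than $t-n\ge s$. Hence $z^\vee u=0$, and $u=0$ by stability.

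Now if $c_t=b_t$ for all $t<s$, comparing lengths gives $V^{s-1}=N_{\le s-1}$, and so $c_s\le b_s$. If $\cc=\bb$ then $V^s=N_{\le s}$ for all $s$, and these do form a flag of graded submodules.
\end{proof}

We next recall Kashiwara's description of the crystal $B(\infty)$. For $\bb\in\mathcal X$ let
\[
\sigma_s(\bb)=b_s+\sum_{t>s}a_{[s][t]}b_t.
\]
Given $i\in I$, consider the maximum of $\sigma_s(\bb)$ over all $s\geq 1$ of colour $i$, and take the least such $s$ at which it is attained. Define $\tilde f_i\bb$ by adding $1$ to $b_s$. Let $\B\subseteq\mathcal X$ be the set obtained from the zero sequence by repeatedly applying the $\tilde f_i$, and let $\B_\nu=\{\bb\in\B:|\bb|=\nu\}$. By the embedding theorem \cite[Theorem 2.2.1]{K}, in the form given in \cite[\S2.4]{NZ}, the set $\B$ is a copy of $B(\infty)$; for $n=1$ this is immediate. In particular
\begin{equation}
\label{count}
|\B_\nu|=\dim\f_\nu.
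\end{equation}

\begin{prop}
\label{existence}
For every $\bb\in\B$ there is a stable graded module of type $\bb$.
\end{prop}
\begin{proof}
The zero module has type zero. Suppose that $N$ is stable of type $\bb$, and that $\tilde f_i$ increases $b_s$. If $s\le n$, we add a simple $S_i$-module to $N_s$, on which $z$ is zero. The result is stable of type $\tilde f_i\bb$.

If $s>n$, then $\sigma_s(\bb)>\sigma_{s-n}(\bb)$ by the minimality of $s$. By (\ref{length}),
\begin{align*}
\sigma_s(\bb)-\sigma_{s-n}(\bb)&=-b_s-b_{s-n}-\sum_{s-n<t<s}a_{[s][t]}b_t\\
&=\len N_{(s)}-\len N_s-\len N_{s-n}.
\end{align*}
Hence the complex (\ref{mesh}) has nonzero homology in the middle. As $S_i$ is semisimple, there is a simple submodule $L\subseteq N_{(s)}$ which is killed by $z$ and meets $z^\vee(N_s)$ trivially. Replace $N_s$ by $N_s\oplus L$. Keep the map $z^\vee$ on $N$, and define it on the new summand to be the inclusion $L\subseteq N_{(s)}$. The relation $z\circ z^\vee=0$ holds on $N$, which is a submodule, and it holds on $L$ by our choice. The map $z^\vee$ is injective on $N_s\oplus L$, and is unchanged in the other degrees. So the new module is stable of type $\tilde f_i\bb$.
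\end{proof}

\begin{remark}
Over an algebraically closed field, the elements of $B(\infty)$ correspond to generic nilpotent preprojective modules \cite{KS}. We cannot use generic modules, because the finite field is fixed and may be $\F_2$, and because the construction of the next section needs a grading. The proposition requires no choice in general position.
\end{remark}

\section{The composition algebra}
\label{composition}

We now attach to a graded module $(N,z)$ a linear form on the Hall algebra of $(S,\Omega)$. Let $V$ be the underlying $S$-module of $N$, and let $x^0$ and $y$ be the restrictions of $z$ to $\Omega\otimes_SV$ and $\Omega^*\otimes_SV$ respectively. Thus $x^0\in E_V$, while $y$ defines the linear form $\chi(x)=(x,y)$ on $E_V$.

An $S$-linear endomorphism of $V$ preserves colours, whereas an element of $E_V$ changes them. Let $\mathfrak g^m$ consist of the $S$-linear endomorphisms which raise degrees by $mn$. Let $E^m$ consist of the elements of $E_V$ whose components raise degrees by amounts strictly between $(m-1)n$ and $mn$. Then
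\[
E_V=\bigoplus_mE^m,\qquad[\mathfrak g^m,E^{m'}]\subseteq E^{m+m'},\qquad x^0\in E^0,
\]
and $\chi$ vanishes on $E^m$ for $m\ne1$. Put $E^+=\bigoplus_{m>0}E^m$ and $Y=x^0+E^+$.

Define $\epsilon\colon k\to\Z$ by $\epsilon(0)=1$, $\epsilon(1)=-1$, and $\epsilon(t)=0$ otherwise. Its values sum to zero, so it can stand in for an additive character. For a function $h$ in the Hall algebra, with any coefficients, set
\[
\phi_N(h)=\sum_{x\in Y}\epsilon(\chi(x))\,h(V,x).
\]

For $\cc\in\mathcal X$ let $1_\cc=\cdots*1_{c_3[3]}*1_{c_2[2]}*1_{c_1[1]}$. Its value at $(V,x)$ is the number of flags of type $\cc$ in $V$ which are preserved by $x$.

\begin{lemma}
\label{whittaker}
There are integers $m(\fl)\geq0$ such that
\[
\phi_N(1_\cc)=\sum_\fl q^{m(\fl)},
\]
where $\fl$ runs over the flags of graded submodules of $N$ of type $\cc$.
\end{lemma}
\begin{proof}
The group $U=1+\bigoplus_{m>0}\mathfrak g^m$ acts on $E_V$ by conjugation and preserves $Y$. Let $x\in Y$, and let $u\in U$ have component $g$ in $\mathfrak g^1$. The component of $uxu^{-1}-x$ in $E^1$ is $[g,x^0]$, and by the preprojective relation
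\[
\chi([g,x^0])=\tr_k\Big(g\sum_\omega(x^0_\omega y_{\omega^*}-y_{\omega^*}x^0_\omega)\Big)=0.
\]
So the restriction of $\chi$ to $Y$ is $U$-invariant.

For a flag $\fl$ of type $\cc$ in $V$, let $E_\fl\subseteq E_V$ be the subspace of elements preserving it. Then
\[
\phi_N(1_\cc)=\sum_\fl w(\fl),\qquad w(\fl)=\sum_{x\in Y\cap E_\fl}\epsilon(\chi(x)),
\]
and $w$ is constant on the $U$-orbits of flags.

Each orbit contains exactly one homogeneous flag. Indeed $\fl$ and the filtration $(\bigoplus_{t\ge s}N_t)_s$ have a common splitting, and $U$ acts transitively on the splittings of this filtration, which gives existence. Uniqueness holds because $U$ does not change the associated graded flag. The stabilizer of $\fl$ in $U$ has the form $1+\mathfrak a$ for a $k$-subspace $\mathfrak a$, so the size of the orbit is a power of $q$.

It remains to compute $w(\fl)$ for homogeneous $\fl$. In this case $E_\fl$ is the sum of its intersections with the $E^m$. If $x^0\notin E_\fl$ then $Y\cap E_\fl$ is empty. Otherwise $Y\cap E_\fl=x^0+(E^+\cap E_\fl)$. Since $\chi$ vanishes on $E^m$ for $m\neq 1$, we find that $w(\fl)=|E^+\cap E_\fl|$ if $\chi$ vanishes on $E_\fl$, and $w(\fl)=0$ if it does not.

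Finally, choose a splitting $V=\bigoplus_sV^{(s)}$ of $\fl$. Each $V^{(s)}$ has a single colour and $e_iBe_i=0$, so $E_\fl=\bigoplus_{s<t}\Hom_S(\Omega\otimes_SV^{(t)},V^{(s)})$. By Lemma \ref{duality}(2), the form $\chi$ vanishes on $E_\fl$ exactly when $y$ has no component from $V^{(s)}$ to $V^{(t)}$ with $s<t$, that is, when $y$ preserves $\fl$. Thus $w(\fl)$ is a power of $q$ if $\fl$ is a flag of graded submodules, and is zero otherwise.
\end{proof}

Using Proposition \ref{existence}, choose a stable graded module $N(\bb)$ of type $\bb$ for each $\bb\in\B$.

\begin{prop}
\label{triangular}
Let $\C$ be the category of representations of a species of type $(a_{ij})$ over $\F_q$, and let $R$ be a ring in which $q$ is invertible. Let $F$ be a free $R$-module of rank $\dim\f_\nu$, and let $\alpha\colon F\to H_R(\C)_\nu$ be a linear map whose image contains $1_\cc$ for every $\cc\in\B_\nu$. Then $\alpha$ has a left inverse.
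\end{prop}
\begin{proof}
Define $\phi\colon H_R(\C)_\nu\to R^{\B_\nu}$ by $\phi(h)=(\phi_{N(\bb)}(h))_{\bb}$. By Lemmas \ref{flags} and \ref{whittaker}, the entry $\phi_{N(\bb)}(1_\cc)$ is zero if $\cc>\bb$, and is a power of $q$ if $\cc=\bb$. Hence the vectors $\phi(1_\cc)$, $\cc\in\B_\nu$, are a basis of $R^{\B_\nu}$, and $\phi\circ\alpha$ is surjective. By (\ref{count}) it is a map between free modules of the same finite rank. As $R$ is commutative, it is therefore an isomorphism, and $(\phi\circ\alpha)^{-1}\circ\phi$ is a left inverse of $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The degree $\nu$ part of ${}_R\f$ is free of rank $\dim\f_\nu$ by (a). By (\ref{psi}), the image of $\cdots\theta_{[2]}^{(c_2)}\theta_{[1]}^{(c_1)}$ under $\psi$ is $1_\cc$ times a power of $v$. Now apply Proposition \ref{triangular} in each degree.
\end{proof}

\begin{remark}
The simplest example already shows the role of the forms $\phi_N$. Take the quiver $1\leftarrow2$ and $\nu=1+2$. There are two representations, the semisimple one $M_0$ and the indecomposable one $M_1$. The set $\B_\nu$ consists of $(1,1,0,\dots)$ and $(0,1,1,0,\dots)$, and the corresponding forms are $h(M_0)$ and $h(M_0)-h(M_1)$. When $v=1$ in $R$, the commutator of $\theta_1$ and $\theta_2$ lies in the radical of the normalized bilinear form, but the second of these linear forms takes the value $\pm1$ on its image.
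\end{remark}

\section{Quantum Frobenius}
\label{frobenius}

Let $\C$ be a finitary category, and suppose that $\Phi_\ell(q)=0$ in $R$. We apply the fixed point argument of \cite{McG} with the torus acting on only one summand of an object. For $h\in H_R(\C)$, $M\in\C$ and $P\in\C'$ set
\[
(\delta h)(M,P)=h(M\oplus\pi P).
\]
Since endomorphism rings are finite, $\delta h$ has finite support.

\begin{lemma}
\label{coaction}
The map $\delta\colon H_R(\C)\to H_R(\C)\otimes_RH_R(\C')$ is an algebra homomorphism.
\end{lemma}
\begin{proof}
Let $t\in T=(k')^\times$ act on $X=M\oplus\pi P$ by $(1,t)$. In the sum defining $(g*h)(X)$, the term $g(X/L)h(L)$ depends only on the $T$-orbit of the subobject $L$.

If $t\ne1$, the projection onto $\pi P$ is a power of the endomorphism $(1,t)-1$. So if $L$ is not of the form $L_1\oplus L_2$ with $L_1\subseteq M$ and $L_2\subseteq\pi P$, its orbit has $q^\ell-1$ elements. If $L=L_1\oplus L_2$, the elements of $k'$ which preserve $L_2$ form a subfield $\F_{q^m}$, and the orbit has $(q^\ell-1)/(q^m-1)$ elements. All these numbers are divisible by $\Phi_\ell(q)$, except when $m=\ell$. Only the subobjects $L_1\oplus\pi P_1$ with $P_1\subseteq P$ remain, so that in $R$
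\begin{equation}
\label{localized}
(g*h)(M\oplus\pi P)=\sum_{L_1\subseteq M,\ P_1\subseteq P}g\big(M/L_1\oplus\pi(P/P_1)\big)\,h(L_1\oplus\pi P_1).
\end{equation}
This is the assertion.
\end{proof}

\begin{lemma}
\label{remainder}
Every object of $\C$ is the direct sum of a restricted object and an induced object, and both are unique up to isomorphism.
\end{lemma}
\begin{proof}
The category $\C$ has the Krull--Schmidt property. Write $M=\bigoplus_ZZ^{m_Z}$ with the $Z$ indecomposable and pairwise nonisomorphic, and let $\F_{q^{d_Z}}$ be the residue field of $\End(Z)$. The quotient of $\End(M)$ by its radical is $\prod_Z\mathrm{Mat}_{m_Z}(\F_{q^{d_Z}})$, and by Wedderburn's principal theorem it lifts to a subalgebra. So $M$ is induced if and only if $k'$ maps to each of these matrix algebras, that is, if and only if $\ell_Z=\ell/\gcd(\ell,d_Z)$ divides $m_Z$ for every $Z$. It follows that $M$ is restricted if and only if $m_Z<\ell_Z$ for every $Z$. The lemma is now division with remainder.
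\end{proof}

\begin{proof}[Proof of Theorem \ref{fullFrob}]
Taking $M=0$ in (\ref{localized}) shows that $Q$ is a homomorphism. A function $h$ lies in $K$ exactly when $\delta h=h\otimes1$, so $K$ is a subalgebra by Lemma \ref{coaction}.

Let $M$ be restricted and $D=\pi P$, and evaluate $1_M*1_D$ at $M\oplus D$ using (\ref{localized}). A nonzero term must have $P_1=P$, because $M$ is restricted, and then $L_1=0$, because $L_1\oplus D\cong D$. So the value is $1$. Any other object $X$ in the support of $1_M*1_D$ is a nonsplit extension of $M$ by $D$. For such an object $\dim\End(X)<\dim\End(M\oplus D)$, as in \cite{GP}: apply the left exactness of $\Hom$ in each variable, and note that the identity of $M$ does not lift to $X$. By Lemma \ref{remainder} and induction on the dimension of the endomorphism ring, the products $1_M*1_D$ form an $R$-basis of $H_R(\C)$. This proves the freeness.

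Finally, $Q$ kills $K_+$, and hence $K_+*H_R(\C)$, which contains the basis elements with $M\neq0$. It is injective on the span of the remaining basis elements $1_D$. This identifies its kernel.
\end{proof}

Now let $\C$ be the category of representations of a basic species $(S,\Omega)$ for $(I,\cdot)$. Then $\C'$ is the category of representations of $(S',\Omega')=(k'\otimes_kS,\,k'\otimes_k\Omega)$. This is a species over $k'$ in two ways.

First, $S'=\prod_iS_i'$, where $S'_i=k'\otimes_kS_i$ is a product of $\gcd(\ell,d_i)$ fields, each of degree $\ell_i$ over $S_i$. Put $B'=k'\otimes_kB$. If $L$ is an $S'_j$-module and $i\ne j$, then $e_iB'\otimes_{S'}L=e_iB\otimes_SL$ has dimension $-a_{ij}\ell_j\len(L)$ over $S_i$. Its length over $S_i'$ is therefore $-a^*_{ij}\len(L)$. So $(S',\Omega')$ is a species of type $(a^*_{ij})$. In the corresponding grading, the product of $\Hh'_R$ is twisted by $v^{\langle\,,\,\rangle^*}$, where $\langle i,j\rangle^*=\ell_i\ell_j\langle i,j\rangle$.

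Second, we may decompose $S'$ into fields $S'_\gamma$, indexed by a set $I'$ which maps onto $I$. Write $I_i$ for the fibre over $i$. Then $(S',\Omega')$ is a basic species for the Cartan datum on $I'$ with $\gamma\cdot\gamma=2[S'_\gamma:k']$ and $\gamma\cdot\gamma'=-\dim_{k'}e_\gamma B'e_{\gamma'}$ for $\gamma\neq\gamma'$. Let $\f'$ be its algebra and $(a'_{\gamma\gamma'})$ its Cartan matrix. Distinct elements of one fibre are orthogonal, and taking $L=S'_{\gamma'}$ above gives
\begin{equation}
\label{folding}
\sum_{\gamma\in I_i}a'_{\gamma\gamma'}=a^*_{ij}\qquad(\gamma'\in I_j,\ j\ne i).
\end{equation}

\begin{lemma}
\label{fold}
There is a ring homomorphism $\f^*_\Z\to\f'_\Z$ sending $\vartheta_i^{(r)}$ to the sum of the products $\prod_{\gamma\in I_i}\theta_\gamma^{(r_\gamma)}$ with $\sum_\gamma r_\gamma=r$.
\end{lemma}
\begin{proof}
The operators $\ad\theta_\gamma$, $\gamma\in I_i$, commute. By (\ref{folding}), any monomial in them of degree $1-a^*_{ij}$ contains some $(\ad\theta_\gamma)^{1-a'_{\gamma\gamma'}}$, and so kills $\theta_{\gamma'}$ for $\gamma'\in I_j$. Thus the elements $\sum_{\gamma\in I_i}\theta_\gamma$ satisfy the Serre relations for $(a^*_{ij})$. By (b) we obtain a homomorphism over $\mathbb Q$. It has the stated effect on divided powers, and by (a) it restricts to the integral forms.
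\end{proof}

The next lemma is a variant of the quasiclassical isomorphism of \cite[\S33.2]{L93}. Because we twist the product, no condition on cycles is needed.

\begin{lemma}
\label{untwist}
The module ${}_{\A_\ell}\f^*$ with the product $x\star y=v^{-\langle|x|,|y|\rangle^*}xy$ is isomorphic as an algebra to $\A_\ell\otimes_\Z\f^*_\Z$, by a map which fixes each $\vartheta_i^{(r)}$.
\end{lemma}
\begin{proof}
All values of $\langle\,,\,\rangle^*$ are multiples of $\ell$, and $v^\ell=-1$ in $\A_\ell$. Put $d_i^*=\langle i,i\rangle^*=(i\circ i)/2$ and $\eta=v^{d_i^*}=\pm1$. The quantum factorial of $r$ at $\eta$ is $\eta^{r(r-1)/2}r!$, so $\vartheta_i^{\star r}=r!\,\vartheta_i^{(r)}$.

Let $i\ne j$ and $m=1-a^*_{ij}$. The quantum Serre relation \cite[1.4.3]{L93} becomes
\[
\sum_{r+s=m}(-1)^rv^{e(r)}\,\vartheta_i^{(r)}\star\vartheta_j\star\vartheta_i^{(s)}=0,\qquad e(r)=rs\,d_i^*+r\langle i,j\rangle^*+s\langle j,i\rangle^*.
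\]
Modulo $2$ we have $rs\equiv ra^*_{ij}$ and $s\equiv m+r$. Hence modulo $2\ell$
\[
e(r)\equiv r(a^*_{ij}d_i^*+i\circ j)+m\langle j,i\rangle^*\equiv m\langle j,i\rangle^*,
\]
because $a^*_{ij}d^*_i=i\circ j$ is a multiple of $\ell$. So the classical Serre relations hold for the product $\star$.

Over the fraction field of $\A_\ell$, fact (b) now gives a surjective homomorphism from the classical algebra to the $\star$-algebra, which matches divided powers. By (a) it is an isomorphism. Also by (a), the two $\A_\ell$-algebras in the statement embed in their extensions to the fraction field, as the subalgebras generated by the divided powers. They are therefore identified.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LusztigFrob}]
Let $R$ be an $\A_\ell$-algebra in which $v^2=q$. Since $\Phi_{2\ell}(t)$ divides $\Phi_\ell(t^2)$, we have $\Phi_\ell(q)=0$ in $R$. So Theorem \ref{fullFrob} shows that $Q\colon\Hh_R\to\Hh'_R$ is a homomorphism.

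We also have $q^\ell=1$ in $R$. We may therefore apply (\ref{psi}) to the basic species $(S',\Omega')$ over $\F_{q^\ell}$, taking $1$ as the square root of $q^\ell$. This gives a homomorphism from $\f'_\Z$ to the untwisted algebra $H_R(\C')$. Its composite with the map of Lemma \ref{fold} sends $\vartheta_i^{(r)}$ to $1_{ri}$, where the degree now refers to the species of type $(a^*_{ij})$. Put $\eta_i=v_i^{\ell_i(\ell_i-1)}=\pm1$. Twisting the products by Lemma \ref{untwist}, and rescaling by these signs, we obtain a homomorphism
\[
\psi^*\colon{}_R\f^*\to\Hh'_R,\qquad\psi^*(\vartheta_i^{(r)})=\eta_i^r\,1_{ri}.
\]
It has a left inverse by Proposition \ref{triangular}, applied to the species of type $(a^*_{ij})$.

The function $Q\psi(\theta_i^{(r)})$ vanishes unless $r=m\ell_i$ for some $m$. In that case it equals $v_i^{m\ell_i(m\ell_i-1)}1_{mi}=\eta_i^m1_{mi}$, since $v_i^{\ell_i}=\pm1$. Hence $Q\psi$ takes values in the image of $\psi^*$, and $(\psi^*)^{-1}Q\psi$ is a homomorphism ${}_R\f\to{}_R\f^*$ with the required effect on the generators.

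To define $Fr$ over $\A_\ell$ we let $q$ vary, as in \cite{McG}. Take any relation among the $\theta_i^{(r)}$ in ${}_{\A_\ell}\f$, and substitute their proposed images. The result lies in the free $\A_\ell$-module ${}_{\A_\ell}\f^*$. By the above with $R=\A_\ell/(v^2-q)$, its coordinates are divisible by $v^2-q$ for every prime power $q$. The norms of these elements of $\A_\ell$ are unbounded, so the coordinates vanish. This proves the existence of $Fr$ and part (1).

For part (2), set
\[
D(x)(M,P)=v^{-\langle|M|,|\pi P|\rangle}\,\psi(x)(M\oplus\pi P).
\]
We claim that $D=(\psi\otimes Q\psi)\circ\Delta$. The two sides agree on $\theta_i^{(r)}$, since $\Delta(\theta_i^{(r)})=\sum_{a+b=r}v_i^{ab}\theta_i^{(a)}\otimes\theta_i^{(b)}$. Consider components of $D(x)$ and $D(x')$ on which $(|M|,|\pi P|)$ equals $(\mu_1,\mu_2)$ and $(\nu_1,\nu_2)$ respectively. By Lemma \ref{coaction}, their contribution to $D(xx')$ is their untwisted product multiplied by $v$ to the power
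\[
\langle\mu_1,\nu_1\rangle+\langle\mu_2,\nu_2\rangle+\langle\mu_2,\nu_1\rangle-\langle\nu_1,\mu_2\rangle.
\]
Now $\mu_2\in\sum_j\ell_j\Z j$, so $\langle\nu_1,\mu_2\rangle$ is a multiple of $\ell$. The last two terms therefore add up to $\mu_2\cdot\nu_1$ modulo $2\ell$. This is the twist for which $\Delta$ is multiplicative, and the claim follows.

Thus $D=(\psi\otimes\psi^*)(1\otimes Fr)\Delta$. The map $\psi\otimes\psi^*$ is injective, because both factors have left inverses. So $x$ lies in the Frobenius kernel if and only if $\psi(x)(M\oplus\pi P)=0$ whenever $P\neq0$, which says that $\psi(x)\in K$.
\end{proof}

\begin{remark}
The divisible case is the one in which the fields $S_i$ split on extension to $k'$. If every $d_i$ divides $\ell$, then $(S',\Omega')$ is an ordinary quiver and $a^*_{ij}=a_{ji}$. The Langlands dual algebra appears because the image of $Q$ is generated, on $\f$, by sums over Galois orbits of vertices.
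\end{remark}

\begin{remark}
Let $R$ be a field of characteristic $p$ in which $q$ has multiplicative order $\ell$. In the notation of Lemma \ref{remainder}, $|\Aut M|$ is a power of $q$ times $\prod_Z\prod_{j\le m_Z}(q^{jd_Z}-1)$. So $M$ is restricted precisely when $p$ does not divide $|\Aut M|$, and the Frobenius kernel $K$ is spanned by the objects on which Green's pairing still makes sense. Since $\Phi_{\ell p^r}(q)=0$ in $R$ for all $r\geq 0$, Theorem \ref{fullFrob} also applies to the extensions of degree $\ell p^r$. Every object is restricted for large $r$, so the Hall algebra is the increasing union of its Frobenius kernels, just as a hyperalgebra is.
\end{remark}

\begin{remark}
Take $R=\Z/(q-1)$ and $v=1$. Lemma \ref{coaction} with $\ell=1$ gives $\delta\psi=(\psi\otimes\psi)\Delta$, as both sides are homomorphisms which agree on the generators. So $\psi$ sends primitive elements to functions supported on indecomposables. The Lie ring $\mathfrak n_\Z=\mathfrak n\cap\f_\Z$ is a direct summand of $\f_\Z$. By Theorem \ref{main}, therefore, $\mathfrak n_\Z/(q-1)\mathfrak n_\Z$ embeds in Ringel's Lie algebra of indecomposable representations over the single field $\F_q$. The realization of Kac--Moody algebras in \cite{PX} uses infinitely many fields at once.
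\end{remark}

\begin{remark}
In characteristic zero the whole Hall algebra of a quiver is the positive part of a quantized Borcherds algebra \cite{SV}. That proof also depends on the positivity of Green's pairing. Theorem \ref{main} gives an integral version for the real simple roots, and we do not know whether one exists for the imaginary simple roots.
\end{remark}

\end{document}
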